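# A short proof of existence and compactness for the Maxwell–Landau–Lifshitz and Maxwell–Bloch equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dumas and Sueur proved that Maxwell's equations with bounded measurable coefficients, coupled to a class of nonlinear ODEs, have global finite energy solutions, and that compact sets of data give compact sets of solutions. We give a short, self-contained proof. The weak limit of $|v_n-v|^2$ satisfies a linear Gronwall inequality at almost every point of space, and therefore vanishes. As a complement, we reprove their regularity and uniqueness theorem and remove its decoupling hypothesis.

## 1. Introduction

### The theorem

Let $\kappa_1,\kappa_2\in L^\infty(\mathbb R^3)$ satisfy $\kappa_i\ge c>0$. For $u=(u^1,u^2):\mathbb R^3\to\mathbb R^3\times\mathbb R^3$, put
$$\kappa u=(\kappa_1u^1,\kappa_2u^2),\qquad Au=(\operatorname{curl}u^2,-\operatorname{curl}u^1).$$
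The operators div and curl act separately on $u^1$ and $u^2$. Let $l(x)$ be a bounded measurable $6\times d$ matrix.

Let $F(x,v,u)=F_0(x,v)+F_1(x,v)u\in\mathbb R^d$, with $F_j$ measurable in $x$ and $C^1$ in $v\in\mathbb R^d$. Assume that, for some $K\ge0$ and almost every $x$,
$$F_j(x,0)=0,\qquad |F_j|+|\partial_vF_j|\le C_F(\rho)\ \text{ for }|v|\le\rho,\qquad F(x,v,u)\cdot v\le K|v|^2 .$$
We omit $x$ from the notation. The system is
$$\partial_t(\kappa u-lv)+Au=0,\qquad \partial_tv=F(v,u),\qquad \operatorname{div}(\kappa u-lv)=0. \tag{1}$$
Here $v$ is defined on an open set $\Omega\subset\mathbb R^3$ and extended by zero. This class contains the Maxwell–Bloch system and the Maxwell–Landau–Lifshitz system without exchange.

Write $\|\cdot\|$ for the $L^2(\mathbb R^3)$ norm and $L^qX$ for $L^q(0,T;X)$. Data $U_0=(u_0,v_0)\in L^2$ are *admissible* if $v_0\in L^\infty$ and $\operatorname{div}(\kappa u_0-lv_0)=0$. A *solution* is a distributional solution $U=(u,v)\in C([0,\infty);L^2)$ with $v$ bounded on each $(0,T)\times\mathbb R^3$.

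**Theorem A** ([DS, Theorem 3]). *For all admissible data, (1) has a solution. Every solution satisfies, for $0\le t\le T$:*

1. *$|v(t,x)|\le e^{Kt}|v_0(x)|$ for almost every $x$ and all $t$;*
2. *$\|U(t)\|\le C\|U_0\|$;*
3. *$v\in W^{1,\infty}(0,T;L^2)$, and $\|\partial_tv(t)\|\le C\|U_0\|$ for almost every $t$.*

*Here $C$ depends only on $T$, $\|v_0\|_{L^\infty}$ and the coefficients $F,l,\kappa$. If a set of admissible data is compact in $L^2$ and its $v$-components are bounded in $L^\infty$, then the set of all solutions with these data is compact in $C([0,T];L^2)$.*

Since $F(0,u)=0$, the extension of $v$ by zero solves the ODE on all of $\mathbb R^3$. Conversely, estimate 1 shows that $v$ vanishes wherever $v_0$ does. So we take $\Omega=\mathbb R^3$.

### Earlier proofs

Joly, Métivier and Rauch [JMR] treated the Landau–Lifshitz case with constant coefficients. Jochmann [J] extended this to measurable coefficients, and Dumas [D] to a general class of nonlinearities with constant coefficients. Dumas and Sueur combined the two extensions. Theirs is the simplest proof of Theorem A that I know of.

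They mollify the equation in space and solve it by contraction. They then estimate $v_n-v_m$ with the weight $\rho_0(x)\exp(-L\int_0^t|u|)$ and split the field by the Helmholtz projection associated with $\kappa$. One part of the field needs a space-time compactness lemma. The other needs a lemma commuting the rough weight with the projection and the mollifier. Both lemmas are quoted from [J, Lemmas 3.4 and 3.5].

### What is new

Sections 2–4 prove Theorem A with **no weight, Helmholtz projection, commutator lemma or mollifier**. The proof rests on three observations.

- If one passes to the weak limit first, Gronwall's lemma can be applied at each $x$ separately. The unboundedness of $u$ is then harmless.
- The time integral of the *whole* field has bounded curl. One elementary div–curl estimate in space therefore replaces both of Jochmann's lemmas.
- A time delay decouples the equations. One convergence statement then gives both existence and compactness.

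The proof uses only weak compactness, Plancherel's theorem, Stone's theorem and elementary ODE theory. Section 5, which is not needed for Theorem A, proves a stronger form of the uniqueness theorem of [DS].

The order of the argument (first $v$, then $u$) and the use of the time regularity of $v$ come from [JMR, J]. The div–curl lemma is due to Murat and Tartar [Mu], and we prove the case we need. Propagating a compactness defect is familiar from compressible flow [L]. Approximation by delay is Tonelli's classical device.

## 2. Estimates and approximate solutions

By the Fourier transform, $A$ is skew-adjoint on its natural domain in $L^2$. Hence $B=\kappa^{-1}A$ is skew-adjoint for the scalar product $\int\kappa u\cdot u'$. Put $S(t)=e^{-tB}$. For $f\in L^1L^2$, the equation $(\partial_t+B)u=f$ has a unique solution in $C([0,T];L^2)$ with given initial value, and
$$u(t)=S(t)u(0)+\int_0^tS(t-s)f(s)\,ds,\qquad \|u(t)\|\le C\|u(0)\|+C\int_0^t\|f\|. \tag{2}$$

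For $\tau\ge0$ and admissible data, consider
$$\partial_t\big(\kappa u(t)-lv(t-\tau)\big)+Au=0,\qquad \partial_tv=F(v,u)\qquad(t>0), \tag{$1_\tau$}$$
with $v(t)=v_0$ for $t\le0$. Integration gives
$$\kappa u(t)-lv(t-\tau)+A\int_0^tu=\kappa u_0-lv_0 . \tag{3}$$
Since $\operatorname{div}A=0$, the case $\tau=0$ is exactly (1).

**Estimates 1–3 hold for every solution of $(1_\tau)$, uniformly in $\tau$.** For almost every $x$, the function $v(\cdot,x)$ is absolutely continuous and $\partial_t|v|^2\le2K|v|^2$. This gives estimate 1. On the resulting bounded range of values $v,v'$, there is a constant $L$ with
$$|F_1(v)|\le L,\quad |F(v,u)|\le L(|v|+|u|),\quad |F(v,u)-F(v',u)|\le L(1+|u|)|v-v'|. \tag{4}$$
Thus $\|\partial_tv\|\le C\|U\|$, and (2) gives $\|U(t)\|\le C\|U_0\|+C\int_0^t\|U\|$. Gronwall's lemma gives estimates 2 and 3.

**For $\tau>0$, a solution exists.** Suppose $v$ is known up to time $k\tau$, as it is for $k=0$. Then the source $\kappa^{-1}l\,\partial_tv(t-\tau)$ is known up to time $(k+1)\tau$, and (2) defines $u$ up to that time.

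For almost every $x$, $u(\cdot,x)$ is integrable. So the ODE $\partial_tv=F(v,u)$ has a unique solution, which cannot blow up by estimate 1. It is measurable in $(t,x)$, being the limit of the Picard iterates once $F$ is truncated for large $|v|$. By (4), $\partial_tv\in L^\infty L^2$, and the induction continues.

## 3. Compactness of $v$

**Lemma 1.** *Let $E_n\rightharpoonup0$ in $L^2(\mathbb R^3;\mathbb R^6)$. Suppose that $\operatorname{curl}E_n$ and $G_n$ are bounded in $L^2$ and that $\operatorname{div}(\kappa E_n-G_n)=0$. Then, for every real $\chi\in C_c^\infty$,*
$$c\limsup\|\chi E_n\|\le\limsup\|\chi G_n\|.$$

*Proof.* Put $a_n=\chi E_n$ and $b_n=\chi(\kappa E_n-G_n)$. Then $a_n$, $b_n$, $\operatorname{curl}a_n$ and $\operatorname{div}b_n$ are bounded in $L^2$. Splitting $\alpha,\beta\in\mathbb C^3$ into parts parallel and orthogonal to $\xi$ gives
$$|\xi|\,|\alpha\cdot\bar\beta|\le|\xi\times\alpha|\,|\beta|+|\alpha|\,|\xi\cdot\beta|.$$
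So, by Plancherel's theorem, for every $N>0$,
$$\Big|\int a_n\cdot b_n\Big|\le C\|\hat a_n\|_{L^2(|\xi|\le N)}+C/N .$$
The functions $\hat a_n$ are uniformly bounded and tend to $0$ pointwise. Hence $\int a_n\cdot b_n\to0$, which gives $c\|\chi E_n\|^2\le\|\chi E_n\|\,\|\chi G_n\|+o(1)$. ∎

Let $\mathcal V$ be the space of bounded functions on $[0,T]\times\mathbb R^3$ that are Lipschitz from $[0,T]$ to $L^2$. Products and the map $v\mapsto F_1(v)$ preserve boundedness in $\mathcal V$. By the Arzelà–Ascoli theorem, a bounded sequence in $\mathcal V$ has a subsequence converging weakly in $L^2$, at every time, to an element of $\mathcal V$.

**Proposition 2.** *Let $u_n$ be bounded in $L^\infty L^2$ and $v_n$ be bounded in $\mathcal V$. Suppose that $\partial_tv_n=F(v_n,u_n)$, that $v_n(0)$ converges in $L^2$, and that:*

- *$\operatorname{curl}\int_0^tu_n$ is bounded in $L^2$ for each $t$;*
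- *$\operatorname{div}(\kappa u_n-lv_n-r_n)=0$, where $r_n\to0$ in $L^\infty L^2$.*

*Then, along a subsequence, $u_n\rightharpoonup u$ weakly-$*$ in $L^\infty L^2$ and $v_n\to v$ in $C([0,T];L^2)$.*

*Proof.* Extract a subsequence such that $u_n\rightharpoonup u$ weakly-$*$ and, for every $t$,
$$z_n(t):=v_n(t)-v(t)\rightharpoonup0,\qquad |z_n(t)|^2\rightharpoonup m(t)\qquad\text{in }L^2 .$$
Then $v,m\in\mathcal V$, $m\ge0$, $m(0)=0$ and $\operatorname{div}(\kappa u-lv)=0$. We show that $m=0$.

Put $g_n=F_1(v_n)^{\mathsf T}z_n$. This sequence is bounded in $\mathcal V$, and $|g_n|\le L|z_n|$. Since $F(v_n,u_n)=F(v_n,u)+F_1(v_n)(u_n-u)$, (4) gives
$$\tfrac12\partial_t|z_n|^2\le L(1+|u|)|z_n|^2+z_n\cdot\big(F(v,u)-\partial_tv\big)+g_n\cdot(u_n-u). \tag{5}$$

Fix $\chi\in C_c^\infty$ and $I=[t,t+h]\subset[0,T]$. Define the Lipschitz function
$$M(t)=\int\chi^2m(t)\,dx=\lim\|\chi z_n(t)\|^2 .$$
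Below, $C$ is independent of $\chi$. The constants in $O(h^2)$ may depend on $\chi$, but not on $n,t,h$.

Multiply (5) by $\chi^2$, integrate over $I\times\mathbb R^3$, and let $n\to\infty$. The first term on the right tends to $L\int_I\int\chi^2(1+|u|)m$, because $\chi^2(1+|u|)\in L^2$. The second tends to $0$, because $z_n\rightharpoonup0$.

For the third term, set
$$E_n=\int_I(u_n-u)\,ds,\qquad G_n=\int_I(lz_n+r_n)\,ds .$$
These satisfy the hypotheses of Lemma 1. In particular, $\operatorname{curl}\int_Iu$ lies in $L^2$ as the weak limit of $\operatorname{curl}\int_Iu_n$. Also $G_n=h\,lz_n(t)+O(h^2)+o(1)$ in $L^2$. Hence
$$\limsup\|\chi E_n\|\le ChM(t)^{1/2}+O(h^2).$$
Replacing $g_n(s)$ by $g_n(t)$ on $I$ changes the third term by $O(h^2)$. Therefore
$$\limsup\int_I\!\int\chi^2g_n\cdot(u_n-u)\le\limsup\|\chi g_n(t)\|\,\|\chi E_n\|+O(h^2)\le ChM(t)+O(h^2).$$

Since $hM(t)=\int_IM+O(h^2)$, we have shown that
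$$M(t+h)-M(t)\le C\int_I\!\int\chi^2(1+|u|)\,m+O(h^2).$$
Sum over a uniform partition of $[0,t]$ and let its mesh tend to $0$. This gives $M(t)\le C\int_0^t\int\chi^2(1+|u|)m$. As $\chi$ is arbitrary,
$$m(t,x)\le C\int_0^t\big(1+|u(s,x)|\big)\,m(s,x)\,ds\qquad\text{for almost every }(t,x).$$
For almost every $x$, $m(\cdot,x)$ is bounded and $u(\cdot,x)$ is integrable. Gronwall's lemma at fixed $x$ gives $m=0$ almost everywhere. By continuity, $m(t)=0$ for every $t$.

Thus $v_n(t)\to v(t)$ in $L^2_{\rm loc}$. Since $|v_n(t)|\le e^{KT}|v_n(0)|$ and $v_n(0)$ converges in $L^2$, the norms of $v_n(t)$ outside a large ball are uniformly small. So the convergence holds in $L^2$. It is uniform in $t$ by the Lipschitz bound. ∎

## 4. Proof of Theorem A

**Claim.** *Let $\tau_n\ge0$ tend to $0$, and let $U_n$ solve $(1_{\tau_n})$. Suppose that $U_n(0)\to U_0$ in $L^2$ and that $v_n(0)$ is bounded in $L^\infty$. Then a subsequence converges in $C([0,T];L^2)$, for every $T$, to a solution of (1) with data $U_0$.*

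Taking $\tau_n=1/n$ and fixed data gives existence. Taking $\tau_n=0$ gives compactness. The estimates were proved in Section 2, so only the claim remains.

By diagonal extraction we may fix $T$. Estimates 1–3 and identity (3) give the hypotheses of Proposition 2, with $r_n(t)=l\big(v_n(t-\tau_n)-v_n(t)\big)$. Let $(u,v)$ be the limit it provides, and write
$$F(v_n,u_n)-F(v,u)=F_1(v_n)(u_n-u)+\big[F(v_n,u)-F(v,u)\big]. \tag{6}$$
The bracket tends to $0$ in $L^2L^2$, by (4) and dominated convergence. Likewise $F_1(v_n)^{\mathsf T}\psi\to F_1(v)^{\mathsf T}\psi$ in $L^2L^2$ for each $\psi\in L^2L^2$. So the first term on the right tends weakly to $0$, and $\partial_tv=F(v,u)$.

Put $f_n=\kappa^{-1}lF(v_n,u_n)$ and $f=\kappa^{-1}lF(v,u)$, extended by zero for $t<0$. Then $f_n(\cdot-\tau_n)\rightharpoonup f$. Passing to the weak limit in Duhamel's formula shows that $u$ is given by (2), with initial value $u_0$. So $(u,v)$ is a solution. Finally, by (2) and (6),
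$$\begin{aligned}\|u_n(t)-u(t)\|&\le C\|u_n(0)-u_0\|+C\|f(\cdot-\tau_n)-f\|_{L^1L^2}+C\int_0^t\|f_n-f\|\\&\le o(1)+C\int_0^t\|u_n-u\|,\end{aligned}$$
uniformly on $[0,T]$. Gronwall's lemma gives $u_n\to u$ in $C([0,T];L^2)$. **This completes the proof of Theorem A.** ∎

## 5. Complement: regularity and uniqueness

**Theorem B.** *Assume also that $\kappa_i-1\in C_c^\infty(\mathbb R^3)$. Let $0<\mu\le1$, and let $U_0$ be admissible with $\operatorname{curl}u_0\in H^{\mu-1}$. Then every solution with data $U_0$ satisfies $\operatorname{curl}u\in C([0,\infty);H^{\mu-1})$. If $\mu=1$, the solution is unique.*

This contains [DS, Theorem 5]. That theorem also assumes that $\Omega$ is bounded and, for uniqueness, that $v$ is coupled to only one of $u^1,u^2$. Its proof uses a product estimate in Besov spaces from [JMR], and a logarithmic endpoint Strichartz estimate derived from a parametrix.

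We need neither. For uniqueness, the ODE only requires control of $\sup_x\int|u|\,dt$, rather than $\int\sup_x|u|\,dt$. For the wave part of $u$, Morawetz's identity [Mo] provides this control. See [BG] for such reversed-norm estimates. The final step is Yudovich's argument [Y].

We quote two classical estimates.

- **Calderón–Zygmund** [St]. The operator $\nabla^2\Delta^{-1}$ has norm at most $Cp$ on $L^p(\mathbb R^3)$ for $2\le p<\infty$.
- **Non-endpoint Strichartz** [K, MSS, Sm]. If $\nu>0$, $\nu-1\in C_c^\infty(\mathbb R^3)$ and $\nu\partial_t^2\phi-\Delta\phi=G$, then, on $0\le t\le1$,
$$\|\phi\|_{L^3L^6}\le C\big(\|\phi(0)\|_{H^{2/3}}+\|\partial_t\phi(0)\|_{H^{-1/3}}+\|G\|_{L^1H^{-1/3}}\big).$$

### 5.1 Linear estimates

Let $Q$ be the $\kappa$-orthogonal projection onto $\ker B$, the curl-free fields. Then $P=1-Q$ projects onto $\{\operatorname{div}\kappa w=0\}$, and the constraint in (1) reads $Qu=Q\kappa^{-1}lv$.

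If $w=Pw$, then $\operatorname{div}w^i=-\nabla\log\kappa_i\cdot w^i$. Hence
$$\|w\|_{H^s}\simeq\|w\|+\|\operatorname{curl}w\|_{H^{s-1}}\qquad(0\le s\le1).$$
So we must propagate the condition $Pu\in H^\mu$. It also follows that $S(t)$ is a bounded, strongly continuous group on $H^1_P=H^1\cap\operatorname{ran}P$, and that $R=(1+B)^{-1}P$ maps $L^2$ boundedly into $H^1_P$.

**Lemma 3.** *For $6\le p<\infty$,*
$$\|Qg\|_{L^p}\le Cp\|g\|_{L^2\cap L^p},\qquad \|Rg\|_{L^\infty}\le C\|g\|_{L^2\cap L^6}.$$

*Proof.* Use $w=\Delta^{-1}\nabla\operatorname{div}w-\Delta^{-1}\operatorname{curl}\operatorname{curl}w$. The operator $\nabla\Delta^{-1}$ has kernel $O(|x|^{-2})$, so it maps $L^2$ to $L^6$ and $L^2\cap L^6$ to $L^\infty$.

For $w=\kappa Qg$, we have $\operatorname{div}w=\operatorname{div}\kappa g$ and $|\operatorname{curl}w|\le C|w|$. The formula first bounds $w$ in $L^6$. Its second term is then bounded in $L^6\cap L^\infty$, while its first term has $L^p$ norm at most $Cp\|g\|_{L^p}$.

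For $w=Rg$, both $w$ and $Bw=Pg-w$ are bounded in $L^2\cap L^6$. So are $\operatorname{div}w$ and $\operatorname{curl}w$, and the formula bounds $w$ in $L^\infty$. ∎

**Lemma 4.** *If $g\in H^1_P$ and $w=S(t)g$, then, on $0\le t\le1$,*
$$\|w\|_{L^3L^6}\le C\|g\|^{1/3}\|g\|_{H^1}^{2/3},\qquad \|w\|_{L^\infty_xL^2_t}\le C\|g\|_{H^1}.$$

*Proof.* By smoothing in time, we may assume that $g$ lies in the domain of every power of $B$, and hence in every $H^k$. Differentiate Maxwell's equations and use the formula for $\operatorname{div}w^i$. Each scalar component $\phi$ of $w$ then satisfies $\nu\phi_{tt}-\Delta\phi=G$. Here $\nu=\kappa_1\kappa_2$, and $G$ is a combination of $w$ and $\nabla w$ with $C_c^\infty$ coefficients.

The first bound follows from the Strichartz estimate, since
$$\|G\|_{H^{-1/3}}+\|w_t\|_{H^{-1/3}}\le C\|w\|_{H^{2/3}}\le C\|g\|^{1/3}\|g\|_{H^1}^{2/3}.$$

For the second, fix $y$, and put $r=|x-y|$ and $X\phi=\phi_r+\phi/r$. Multiply the equation by $X\phi$ and integrate by parts, using $\Delta(1/r)=-4\pi\delta_y$:
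$$\frac d{dt}\int\nu\phi_tX\phi+\frac12\int\nu_r\phi_t^2+\int\frac{|\nabla\phi|^2-\phi_r^2}{r}+2\pi\phi(t,y)^2=\int G\,X\phi .$$
The third term is nonnegative. Hardy's inequality gives $\|X\phi\|\le3\|\nabla\phi\|$, and $\|\phi_t\|+\|\nabla\phi\|+\|G\|\le C\|g\|_{H^1}$. Integration in $t$ gives the bound, uniformly in $y$. ∎

### 5.2 Propagation of regularity

Fix a solution and put $f=\kappa^{-1}lF(v,u)$. We work on $[0,T]$, where $T\le1$ is small. The choice of $T$ will depend only on $\mu$, the coefficients, and the bounds of Theorem A. So the argument can be repeated to cover any bounded time interval.

For $k\ge0$, put $h_k=2^{-k}$ and
$$\mathcal K_k(w)=\inf\{\|w'\|+h_k\|w''\|_{H^1}:w=w'+w''\}\simeq\|\min(1,h_k\langle\xi\rangle)\hat w\|.$$
For $0<\mu<1$, summing the geometric series gives
$$\|w\|_{H^\mu}^2\simeq\sum_kh_k^{-2\mu}\mathcal K_k(w)^2. \tag{7}$$
With $\delta_hw(t)=w(t+h)-w(t)$, define
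$$\beta_k=h_k+\mathcal K_k(Pu_0),\qquad \omega_k=h_k+\sup_{0<h\le h_k}\big(\|\delta_hu(0)\|+\|\delta_hf\|_{L^1L^2}\big).$$

Let $h\le h_k$. By (2) and $S(h)Q=Q$, we have $\|\delta_hu(0)\|\le C\beta_k$ and $\|\delta_hu\|_{L^\infty L^2}\le C\omega_k$. By (4),
$$|\delta_hf|\le C|\delta_hu|+C(1+|u|)|\delta_hv|. \tag{8}$$
Also $\|\delta_hv\|\le Ch$. Absorbing a term $CT\omega_k$, we obtain
$$\omega_k\le C\beta_k+C\sup_{h\le h_k}\big\||u|\,|\delta_hv|\big\|_{L^1L^2}. \tag{9}$$

**Time averages.** Let $w_k(t)=h_k^{-1}\int_t^{t+h_k}Pu$. Averaging $(\partial_t+B)u=f$ gives
$$w_k=h_k^{-1}R\int_t^{t+h_k}(u+f)-h_k^{-1}R\,\delta_{h_k}u .$$
The first term is bounded in $L^\infty H^1$. Hence, on $[0,T]$,
$$\|Pu-w_k\|+h_k\|w_k\|_{H^1}\le C\omega_k,\qquad\text{so}\qquad \mathcal K_k(Pu(t))\le C\omega_k . \tag{10}$$

For $k\ge1$, let $D_k=w_k-w_{k-1}$ and $h=h_k$. We have $\delta_{2h}=2\delta_h+\delta_h^2$, and (2) gives $\delta_h^2u=(S(h)-1)\delta_hu+O(h)$ in $L^2$. Therefore
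$$D_k=(2h)^{-1}R(S(h)-1)\,\delta_hu+O(1)\quad\text{in }L^\infty H^1 .$$
The operator $R(S(h)-1)$ commutes with $S(t)$. Its norm is $O(h)$ on $L^2$ and $O(1)$ from $L^2$ to $H^1_P$. Applying Lemma 4 to Duhamel's formula for $\delta_hu$ gives
$$\|D_k\|_{L^3L^6}\le C+Ch_k^{-2/3}\omega_k. \tag{11}$$

**The case $\mu<2/3$.** In (9), write
$$u=(Qu+w_0)+\sum_{j=1}^kD_j+(Pu-w_k).$$
The first term is bounded in $L^\infty(L^2\cap L^6)$. For this term and the sum, use $\|\delta_hv\|_{L^3}\le Ch^{2/3}$. For the last term, use $|\delta_hv|\le C$. By (10) and (11),
$$\omega_k\le C\beta_k+C(k+1)h_k^{2/3}+CT^{2/3}\sum_{j=0}^k(h_k/h_j)^{2/3}\omega_j .$$
So $x_k=h_k^{-\mu}\omega_k$ satisfies
$$x_k\le y_k+CT^{2/3}\sum_{j=0}^k2^{-(2/3-\mu)(k-j)}x_j,$$
where $(y_k)\in\ell^2$ by (7). Take $\ell^2$ norms over $k\le N$ and use Young's inequality. For small $T$ the last term is absorbed, so $(x_k)\in\ell^2$. Now (7), (10) and dominated convergence give $Pu\in C([0,T];H^\mu)$.

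**The case $2/3\le\mu\le1$.** From here on, constants may depend on the solution. The previous case, with exponent $3/5$, fixes $T$ and gives $\omega_k\le Ch_k^{3/5}$. By (10) and (11),
$$\|D_k\|_{L^4L^4}\le\|D_k\|_{L^\infty L^2}^{1/4}\|D_k\|_{L^3L^6}^{3/4}\le Ch_k^{1/10}.$$
Summing in $k$ and repeating in time shows that $u\in L^4L^4$ on every bounded interval. By (4), so is $\partial_tv$. Hence $\|\delta_hv\|_{L^4L^4}\le Ch$, and (9) gives $\omega_k\le C\beta_k$. For $\mu<1$ we conclude as before.

For $\mu=1$ we obtain $\omega_k\le Ch_k$. Then (8) gives $\|\delta_hf\|_{L^2L^2}\le Ch$, so $\partial_tf\in L^2L^2$. The function $a=Pu-Rf$ satisfies $(\partial_t+B)a=R(f-\partial_tf)$, and so
$$a(t)=S(t)\big(Pu_0-Rf(0)\big)+\int_0^tS(t-s)R(f-\partial_sf)\,ds. \tag{12}$$
Hence $Pu=a+Rf\in C([0,T];H^1)$.

### 5.3 Uniqueness

Let $\mu=1$, and write $u=a+b$ with $b=Qu+Rf$. Both $u$ and $f$ lie in $L^\infty(L^2\cap L^6)$. By (12), Minkowski's inequality and Lemmas 3 and 4,
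$$a\in L^\infty_xL^2_t,\qquad \|b\|_{L^\infty L^p}\le Cp\quad(p\ge6).$$

Let $(u+e,v+z)$ be another solution with the same data. By (4),
$$|\partial_tz|\le\alpha|z|+G,\qquad \alpha=L(1+|a|),\qquad G=L(|b||z|+|e|).$$
Put $Y(t)=\int_0^t\|G\|$. Since $\alpha\in L^\infty_xL^2_t$, Gronwall's lemma at fixed $x$ gives
$$\sup_{s\le t}|z(s,x)|\le C\int_0^tG(s,x)\,ds .$$
Hence $\|\alpha z\|_{L^2((0,t)\times\mathbb R^3)}\le CY(t)$. By (2),
$$\|z(t)\|+\|e(t)\|\le C\int_0^t\|\partial_tz\|\le CY(t).$$

Since $z$ is bounded, Hölder's inequality gives $\||b||z|\|\le Cp\|z\|^{1-2/p}$. Since $Y$ is bounded, it follows that $Y'\le C_0pY^{1-2/p}$, with $C_0$ independent of $p$. Integrating the derivative of $(Y+\varepsilon)^{2/p}$ and letting $\varepsilon\to0$ gives
$$Y(t)\le(2C_0t)^{p/2}.$$
Letting $p\to\infty$ shows that the two solutions agree for a short time. They are continuous in $L^2$, and $Pu(t)\in H^1$ for all $t$. So the argument restarts at the endpoint of any bounded interval of agreement, and they agree for all time. ∎
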